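\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}
\newenvironment{prf}[1]{\trivlist\item[\hskip\labelsep{\it #1.}]}{\hfill$\square$\endtrivlist}
\newenvironment{proof}{\begin{prf}{Proof}}{\end{prf}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\underline{Aut}^\otimes}
\newcommand{\Isom}{\underline{Isom}^\otimes}

\begin{document}
\title{Picard--Vessiot fields and Galois sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
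Let $K$ be a differential field of characteristic zero with an arbitrary field of constants $k$. We prove that every family of differential modules over $K$ has a Picard--Vessiot field if and only if $Gal(\overline K/K)\to Gal(\kb/k)$ has a continuous section, and we give the corresponding criterion for single modules. A section plays the part of an ordering or of a p-adic closure: there is a Picard--Vessiot field compatible with it. For one module, whatever its Galois group, two such fields become isomorphic over extensions of $k$ of coprime degrees. For real closed (resp., p-adically closed) $k$ it follows that all modules have Picard--Vessiot fields exactly when $K$ is real (resp., p-adic).
\end{abstract}

\section{Introduction}

All fields have characteristic zero and $\Gamma_k$ stands for $Gal(\kb/k)$. Call an extension $F\supset k$ {\it $k$-closed} if the restriction $\Gamma_F\to\Gamma_k$ is bijective, that is, if $\Fb=\kb\otimes_kF$. The theorem of T.~Crespo, Z.~Hajto and M.~van der Put on real and p-adic Picard--Vessiot fields rests on a result of J.-P.~Serre (\cite{CHP}, Thm.~1.1). That result concerns $k$-closed fields $F$ with a second property: a smooth $k$-variety with an $F$-point has a $k$-point. We do without the second property and use the following statement instead.

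\begin{theorem}\label{coh}
Let $F$ be $k$-closed, let $G$ be a linear algebraic group over $k$ and let $P$ be a $G$-torsor over $k$ with $P(F)\neq\emptyset$.\\
{\rm (1).} For every prime $\ell$, $P$ has a point over a finite extension of $k$ of degree prime to $\ell$.\\
{\rm (2).} One has $P(k)\ne\emptyset$ if $k$ is real closed, p-adically closed or algebraic over $\mathbb Q$. The same holds for any $k$ if $G^o$ has no simple factor of type ${}^3D_4$, ${}^6D_4$, $F_4$, $E_6$, $E_7$, $E_8$.
\end{theorem}

As in \cite{CHP}, ``p-adic'' means formally p-adic of rank one \cite{PR}.

From now on $K$ is a differential field and $k$ is its field of constants. Nothing is assumed about $k$. A {\it Picard--Vessiot field} for a family of differential modules over $K$ is a differential extension $L\supset K$ with field of constants $k$, over which each module of the family has a fundamental matrix, and which is generated by the entries of these matrices.

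A {\it $k$-closure} of $K$ is an algebraic extension $F\supset K$ which is $k$-closed. The $k$-closures inside $\overline K$ are the fixed fields of the continuous homomorphic sections of $\Gamma_K\to\Gamma_k$. We say that $L\supset K$ is {\it compatible} with $F$ if the field $L$ embeds over $K$ into a $k$-closed extension of $F$. Our main theorem reads as follows.

\begin{theorem}\label{main} Let $K\supset k$ be as above.\\
{\rm (1). Existence for families.} Every family of differential modules over $K$ has a Picard--Vessiot field if and only if $\Gamma_K\to\Gamma_k$ has a continuous section. For any $k$-closure $F$ of $K$, every family has a Picard--Vessiot field compatible with $F$.\\
{\rm (2). Existence for single modules.} Every differential module over $K$ has a Picard--Vessiot field if and only if $Gal(K'\kb/K)\to\Gamma_k$ has a continuous section for every finite Galois extension $K'$ of $K$.\\
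{\rm (3). Unicity.} Let $L_1,L_2$ be Picard--Vessiot fields for a module $M$, compatible with the same $k$-closure. For every prime $\ell$ there is a finite extension $k'\supset k$ of degree prime to $\ell$ such that $k'\otimes_kL_1$ and $k'\otimes_kL_2$ are isomorphic differential extensions of $k'\otimes_kK$. If $k$, or the differential Galois group of $L_1/K$, is as in Theorem~\ref{coh}~{\rm (2)}, then one can take $k'=k$.
\end{theorem}

A field is {\it bounded} if it has finitely many extensions of each degree.

\begin{corollary}\label{cor}
{\rm (1).} For $k$ real closed (resp., p-adically closed) the following are equivalent:\\
{\rm (a)} $K$ is real (resp., p-adic);\\
{\rm (b)} every family of differential modules over $K$ has a real (resp., p-adic) Picard--Vessiot field;\\
{\rm (c)} every differential module over $K$ has some Picard--Vessiot field.\\
{\rm (2).} If $k$ is bounded and existentially closed in $K$, then every family has a Picard--Vessiot field in which $k$ is existentially closed.
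\end{corollary}

\begin{remarks}\label{rem}{\rm $\ $\\
(1). An elementary extension of a bounded field $k$ is $k$-closed. For real closed $k$, the $k$-closed fields are the real closed extensions of $k$ (Artin--Schreier). For p-adically closed $k$, they are the p-adically closed extensions of $k$. Here one direction is model completeness \cite{PR} and the other is due to F.~Pop and J.~Koenigsmann (\cite{Ko}, Fact 2.2). The hypotheses for unicity in \cite{CHP} imply compatibility with a common $k$-closure (\cite{CHP}, \S2.1). Thus Theorem~\ref{main} contains the main theorem of \cite{CHP}. Corollary~\ref{cor} shows that the hypothesis made there on $K$ is also necessary.\\

\noindent (2). The closest later work is that of M.~Kamensky and A.~Pillay \cite{KP}. They assume that $k$ is existentially closed in $K$ and prove that a single equation has a Picard--Vessiot field $L$ (see also \cite{GGO}). If $k$ is moreover large and bounded, they obtain $k$ existentially closed in $L$. They prove unicity for two fields embedded over $K$ in a common elementary extension of $k$. They also treat logarithmic equations on non-linear groups, which we do not. In the linear case Theorem~\ref{main} replaces their sufficient condition for existence by an exact one. Their condition is not necessary, and for families it is not sufficient (Examples~\ref{ex}).\\

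\noindent (3). Several ideas are borrowed. The passage to the normalizer of a torus and the use of divisibility come from T.A.~Springer \cite{Sp} and from Serre's proof in \cite{CHP}. The induction over Tannakian subcategories follows P.~Deligne (see \cite{Co}, \S6.4). The link between sections and fibre functors on {\it finite} connections, which gives the easy implications in (1) and (2), appears in \cite{EH}. Proposition~\ref{chain} is in the spirit of M.~Rost's chain lemma \cite{Ro}.}\hfill$\square$
\end{remarks}

Write $\langle M\rangle_\otimes$ for the Tannakian category generated by $M$, and $\rho$ for the forgetful functor from differential modules to $K$-vector spaces.

\begin{proposition}[{\rm\cite{De}, \S9}]\label{del}
Let $\omega:\langle M\rangle_\otimes\to vect(k)$ be a fibre functor. The coordinate ring of the torsor $\Isom_K(K\otimes\omega,\rho)$ is a domain with a natural differentiation. Its field of fractions is a Picard--Vessiot field for $M$ with group $\Aut(\omega)$. Every Picard--Vessiot field $L$ for $M$ arises in this way, from $\omega_L(N)=\ker(\partial,L\otimes_KN)$, and $L\otimes\omega_L\cong L\otimes\rho$.
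\end{proposition}

Let $E\supset k$ be a field. A {\it form} of a finite dimensional $\Eb$-vector space is the $\kb$-span of a basis. Let $\eta$ be a fibre functor over $E$ on a Tannakian category $\cT$ over $k$, and put $\overline\eta=\Eb\otimes\eta$. A {\it form of $\overline\eta$} consists of forms $\tau(X)\subset\overline\eta(X)$, for $X\in\cT$, which are respected by morphisms and satisfy $\tau(X\otimes Y)=\tau(X)\otimes_{\kb}\tau(Y)$ and $\tau(1)=\kb$. It is a fibre functor over $\kb$. The group $\Gamma_E$ permutes the forms of $\overline\eta$. The last tool that we need is:

\begin{theorem}\label{desc}
Let $\cT$ be an essentially small Tannakian category over $k$ having a fibre functor over $\kb$. Let $\eta$ be a fibre functor over a field $E\supset k$. Then $\overline\eta$ has a $\Gamma_E$-stable form. If $E$ is $k$-closed, then $\eta\cong E\otimes\omega$ for a fibre functor $\omega$ over $k$.
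\end{theorem}

The category generated by any family of differential modules has a fibre functor over $\kb$: take solutions in a universal Picard--Vessiot field of $K\kb$ (\cite{PS}, \S10.1).

\section{The proof of Theorem \ref{main}}

\subsection{Descent of fibre functors}

Let $V$ be a finite dimensional $E$-vector space and $W$ a form of $\Eb\otimes V$. The stabilizer of $W$ in $\Gamma_E$ is open. A closed subgroup $H\subset{\rm GL}(\Eb\otimes V)$ is {\it $W$-rational} if it is defined over $\kb$ with respect to a basis of $W$. Its group of $\kb$-points is then the stabilizer $H_W$ of $W$. We will use the following fact repeatedly.

\medskip\noindent
$(*)$ {\it Let $H$ and its closed subgroups $J_1,\dots,J_t$ be $W$-rational. The forms in $H(\Eb)W$ for which all $J_i$ are rational are the orbit of $W$ under the $W$-rational group $N=\bigcap N_H(J_i)$.}

\medskip\noindent
Indeed, let $hW$ be such a form. The groups $h^{-1}J_ih$ are $W$-rational, so the transporter of $(J_i)$ to $(h^{-1}J_ih)$ is a non-empty variety over $\kb$. It has a point $h_0\in H_W$. Then $hh_0\in N$ and $hh_0W=hW$.

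\begin{lemma}\label{fix}
Let $H\subset{\rm GL}(V)$ be a closed $E$-subgroup. Let $\cS$ be a $\Gamma_E$-stable $H(\Eb)$-orbit of forms for which $H$ is rational. Then $\Gamma_E$ fixes an element of $\cS$.
\end{lemma}
\begin{proof}
We use induction on $\dim H$. Since $H_W$ meets every component of $H$, the set $\cS$ is an orbit of $H^o$. So we may suppose that $H$ is connected and non-trivial.

Let $T$ be a maximal torus of $H$ defined over $E$ (\cite{Bo}, 18.2). Maximal tori are conjugate, so $T$ is rational for some form in $\cS$. By $(*)$ these forms are a $\Gamma_E$-stable orbit of $N_H(T)$. If $N_H(T)\ne H$, the induction hypothesis applies.

Otherwise $T$ is central, $H$ is nilpotent and $H'=[H,H]$ has smaller dimension than $H$. The group $H(\Eb)$ acts transitively on $\cS'=H'(\Eb)\backslash\cS$, and all points have the same stabilizer $H'(\Eb)H_W$. Since $H/H'$ is connected and commutative, the quotient by this stabilizer is isomorphic to
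\[(\Eb^*/\kb^*)^a\times(\Eb/\kb)^b .\]
This group is uniquely divisible. Thus $\cS'$ is an affine space over $\mathbb Q$, on which $\Gamma_E$ acts by affine maps with finite orbits. The barycentre of an orbit is fixed. It is a $\Gamma_E$-stable $H'(\Eb)$-orbit in $\cS$, and the induction hypothesis applies to it.
\end{proof}

\begin{prf}{Proof of Theorem \ref{desc}}
Subcategories are taken full and closed under direct sums, tensor products, duals and subquotients. Over an algebraically closed field, every torsor under an affine group scheme is trivial (\cite{Wi}, Thm.~1.1). This has two consequences for fibre functors over such a field.

(A) Any two are isomorphic, since their isomorphisms form a torsor (\cite{De}, 1.12).

(B) An automorphism of the restriction to a subcategory extends to the whole category, since the restriction map between the groups $\Aut$ is faithfully flat (\cite{Sa}, III.3.3.3).

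Consider the pairs $(\cT',\tau')$, with $\cT'$ a subcategory and $\tau'$ a $\Gamma_E$-stable form of $\overline\eta|\cT'$. The objects $1^{\oplus n}$ provide one pair. By Zorn's lemma there is a maximal pair. Suppose that $X\notin\cT'$, and let $\cT''$ be generated by $\cT'$ and $X$. Put
\[H=\ker\big(\Aut(\eta|\cT'')\to\Aut(\eta|\cT')\big).\]
This group acts faithfully on $\eta(X)$, so it is a closed $E$-subgroup of ${\rm GL}(\eta(X))$. Let $\cS$ be the set of forms of $\overline\eta|\cT''$ which extend $\tau'$. It is $\Gamma_E$-stable.

The set $\cS$ is not empty. By (A) over $\Eb$, there is a form $\tau$ of $\overline\eta|\cT''$. By (A) over $\kb$, there is an isomorphism $\tau|\cT'\to\tau'$. It induces an automorphism of $\overline\eta|\cT'$, which extends by (B) to an automorphism $h$ of $\overline\eta|\cT''$. Then $h\tau\in\cS$.

The group $H(\Eb)$ is transitive on $\cS$. Indeed, by (A) and (B) over $\kb$, two elements of $\cS$ are related by an isomorphism which is the identity on $\cT'$.

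An element $\tau\in\cS$ is determined by $\tau(X)$, since forms of given objects determine those of their sums, tensor products, duals, subobjects and quotients. Moreover $H$ is $\tau(X)$-rational, because over $\Eb$ it is the base change of the kernel of $\Aut(\tau)\to\Aut(\tau')$. Lemma~\ref{fix} now yields a $\Gamma_E$-stable element of $\cS$, contradicting maximality. Hence $\cT'=\cT$.

If $E$ is $k$-closed, then $\Gamma_E=\Gamma_k$ acts semi-linearly and continuously on each $\tau'(X)$. By Galois descent, $\omega(X)=\tau'(X)^{\Gamma_k}$ is a fibre functor over $k$ with $E\otimes\omega=\eta$.
\end{prf}

\subsection{Proof of the unicity}

Here we assume Theorem~\ref{coh}. Let $L_1,L_2$ be compatible with the $k$-closure $F$. Embed $L_j$ in a $k$-closed field $F_j\supset F$ and put $\omega_j=\omega_{L_j}$. Theorem~\ref{desc} gives $\omega:\langle M\rangle_\otimes\to vect(k)$ with $F\otimes\omega\cong F\otimes\rho$. Then
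\[F_j\otimes\omega_j\cong F_j\otimes\rho\cong F_j\otimes\omega ,\]
so the torsor $P_j=\Isom_k(\omega_j,\omega)$ has an $F_j$-point.

Let $k_\ell$ be the fixed field of an $\ell$-Sylow subgroup of $\Gamma_k$. Every finite extension of $k$ of degree prime to $\ell$ embeds in $k_\ell$. By Theorem~\ref{coh}~(1), both $P_j$ have $k_\ell$-points. So $\omega_1$ and $\omega_2$ become isomorphic over a finite subextension $k'$ of $k_\ell$. The construction of Proposition~\ref{del} commutes with this extension of constants, whence $k'\otimes L_1\cong k'\otimes L_2$.

Suppose that Theorem~\ref{coh}~(2) applies to $G=\Aut(\omega_1)$. Applied to $P_1$ it gives $\omega\cong\omega_1$. Then $P_2$ is a $G$-torsor too, and so $\omega\cong\omega_2$. Hence $L_1\cong L_2$.\hfill$\square$

\subsection{Proof of Theorem \ref{coh}}

Fix a $k$-closed field $F$ and write $\Gamma=\Gamma_F=\Gamma_k$. For $k'\supset k$ algebraic, $k'\otimes_kF$ is $k'$-closed. Call a linear algebraic group $G$ over $k$ {\it rigid} if $H^1(k,G)\to H^1(F,G)$ has trivial kernel. Reductive groups are not assumed to be connected.

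Embed $G$ in ${\rm GL}_n$, and put $W_0=\kb^n$ and $\cS=G(\Fb)W_0$. A fixed form $W=gW_0\in\cS^\Gamma$ defines the cocycle $g^{-1}\gamma(g)$ with values in $G(\kb)$, and thus a class $[W]\in H^1(k,G)$. This identifies $G(F)\backslash\cS^\Gamma$ with the above kernel. Note that an $F$-subgroup which is rational for $W\in\cS^\Gamma$ is defined over $k$ with respect to a basis of $W^\Gamma$.

\begin{lemma}\label{red}
Let $J'\subset J$ be reductive $F$-subgroups of $G_F$. Then both are rational for some $W\in\cS^\Gamma$.
\end{lemma}
\begin{proof}
We recall why a reductive subgroup $J$ of $H_{\Fb}$, with $H$ a linear group over $\kb$, has a conjugate defined over $\kb$. Conjugate the central torus of $J^o$ into a $\kb$-torus. It is then defined over $\kb$, and we replace $H$ by its normalizer. Next, let $\mathfrak s$ be the Lie algebra of $[J^o,J^o]$; as an abstract Lie algebra it is defined over $\kb$. The $H$-orbits on the variety of homomorphisms $\mathfrak s\to Lie(H)$ are open, since $H^1(\mathfrak s,Lie(H))=0$. So each orbit contains a $\kb$-point. We may therefore suppose $J^o$ defined over $\kb$ and replace $H$ by $N_H(J^o)$. Finally $J=J^o\Delta$ with $\Delta$ finite (\cite{BS}, 5.11), and the same argument applies to the homomorphisms $\Delta\to H$.

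Apply this to $J\subset G$ and then to $J'\subset J$. It shows that $J$ and $J'$ are rational for some form in $\cS$. Now use $(*)$ and Lemma~\ref{fix}.
\end{proof}

\begin{lemma}\label{adj}
Let $G^{ad}$ be the adjoint group of $G^o/R_u(G)$. If $G^{ad}$ is rigid, then so is $G$.
\end{lemma}
\begin{proof}
A torus $T$ is rigid. Indeed, the kernel in question is a quotient of the divisible group $(T(\Fb)/T(\kb))^\Gamma$, while $H^1(k,T)$ has finite exponent.

As $k$ is algebraically closed in $F$, a component of a $G$-torsor which has an $F$-point is a $G^o$-torsor. Unipotent groups have trivial $H^1$. So we may suppose $G$ connected and reductive.

Since $G^{ad}$ is rigid, a class in the kernel is represented by a cocycle $z$ with values in the centre of $G(\kb)$. Write $z_\gamma=g^{-1}\gamma(g)$ with $g\in G(\Fb)$. The group $G(F)$ is dense in $G$ (\cite{Bo}, 18.3), so we may take $g$ regular semi-simple. The maximal torus $T$ containing $g$ is defined over $F$, because $\gamma(g)=gz_\gamma$. By Lemma~\ref{red} for $G^{ad}$ and the rigidity of $G^{ad}$, there is $a\in G^{ad}(F)$ such that $T_0=a(T)$ is defined over $k$. The element $a(g)\in T_0(\Fb)$ trivializes $z$. Since $T_0$ is rigid, $z$ is trivial in $H^1(k,T_0)$, hence in $H^1(k,G)$.
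\end{proof}

Let $\mathcal P$ be the set of closed $F$-subgroups of $G_F$ other than $1$ and $G_F$. Two of them are {\it linked} if they are equivalent for the equivalence relation on $\mathcal P$ generated by inclusion.

\begin{lemma}\label{link}
Let $G$ be adjoint and absolutely simple. Suppose that all linear $k$-groups of smaller dimension are rigid, and that any two maximal $F$-tori of $G_F$ are linked. Then $G$ is rigid.
\end{lemma}
\begin{proof}
Let $J\in\mathcal P$ be rational for both $W$ and $W'$ in $\cS^\Gamma$. We claim that $[W]=[W']$. By $(*)$, $W'=hW$ with $h$ in $N=N_G(J)$. View $N$ as a $k$-group by means of $W$. It is rigid since $\dim N<\dim G$. The cocycle $h^{-1}\gamma(h)$ takes values in $N_W$, so it equals $a^{-1}\gamma(a)$ for some $a\in N_W$. Then $ha^{-1}\in G(F)$ maps $W$ to $W'$.

For reductive $J\in\mathcal P$ we can thus put $\phi(J)=[W]$, where $W\in\cS^\Gamma$ is any form for which $J$ is rational. By Lemma~\ref{red}, such a $W$ exists, and $\phi(J')=\phi(J)$ if $J'\subset J$. Further $\phi$ is invariant under conjugation by $G(F)$.

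We extend $\phi$ to $\mathcal P$. Every $H\in\mathcal P$ has Levi $F$-subgroups. They are conjugate under $H(F)$, and each reductive $F$-subgroup of $H$ lies in one of them \cite{Mo}. If $H$ is not unipotent, let $\phi(H)$ be the value on its Levi subgroups. This is again constant along inclusions. All proper parabolic $F$-subgroups, if there are any, have the same value $\phi_0$, since the minimal ones are conjugate under $G(F)$.

Let $H\in\mathcal P$ contain a non-trivial unipotent $F$-subgroup. If $H$ is not reductive, it lies in a proper parabolic $F$-subgroup \cite{BT}. If $H$ is reductive, it contains a non-trivial split torus (Jacobson--Morozov), and this torus lies in a proper parabolic $F$-subgroup. So $\phi(H)=\phi_0$ whenever $\phi(H)$ has been defined. Giving the unipotent groups the value $\phi_0$, we obtain a function on $\mathcal P$ which takes the same value on linked groups.

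For each $W\in\cS^\Gamma$ there is a $W$-rational maximal $F$-torus $T$, and then $[W]=\phi(T)$. So all classes $[W]$ are equal.
\end{proof}

The next result is proved in \S2.4.

\begin{proposition}\label{chain}
Let $\Gamma_F$ be a pro-$\ell$ group and let $\g$ be an absolutely simple Lie algebra over $F$. Suppose that $\ell=3$ and $\g$ has type $D_4$, $E_6$ or $E_8$, or that $\ell=5$ and $\g$ has type $E_8$. Then any two non-zero elements of $\g$ are joined by a finite sequence of non-zero elements in which each pair of neighbours generates a proper subalgebra.
\end{proposition}

\begin{prf}{Proof of Theorem \ref{coh}}
(1). Replacing $k$ by $k_\ell$, it suffices to show that every $G$ is rigid when $\Gamma$ is a pro-$\ell$ group. We use induction on $\dim G$, for all such pairs $k\subset F$ at once. By Lemma~\ref{adj} we may suppose $G$ adjoint. It is then a product of Weil restrictions of absolutely simple groups. By Shapiro's lemma we may suppose $G$ absolutely simple, with root system $\Phi$ of rank $m$.

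If $\Phi=A_m$ and $\ell$ is odd, then $G={\rm PGL}_1(D)$ for a central simple algebra $D$. The map $H^1(k,G)\to Br(k)$ has trivial kernel, and $Br(k)=H^2(\Gamma,\mu_\infty)=Br(F)$. So $G$ is rigid. In all other cases we show that two maximal $F$-tori $T,T'$ are linked, and conclude by Lemma~\ref{link}.

Suppose that $T(F)$ and $T'(F)$ contain elements $s,s'$ of order $2$. The closure of the dihedral group $\langle s,s'\rangle$ is solvable, so it belongs to $\mathcal P$, and $T,T'$ are linked. Such elements exist in three situations:

-- $\ell$ does not divide $2^m-1$, the number of elements of order $2$ in $T(\Fb)$. This includes $\ell=2$.

-- $\ell$ does not divide $|Aut(\Phi)|$. Then the tori are split.

-- $\Phi$ is $B_m$, $C_m$ or $D_m$, $\ell$ is odd and $(\Phi,\ell)\ne(D_4,3)$. Then the image of $\Gamma$ in $Aut(\Phi)$ is conjugate to a subgroup of $S_m$. It fixes a non-zero cocharacter, so the torus contains $\mathbb G_m$.

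There remain $G_2$, $F_4$ with $\ell=3$, and the four cases of Proposition~\ref{chain}. For $G_2$ (resp., $F_4$), the torus $T$ and its long root groups generate an $F$-subgroup of dimension $8$ (resp., $28$). This exceeds $\frac12\dim G$, so the subgroups attached to $T$ and $T'$ meet non-trivially.

In the last four cases, join non-zero elements $x_0\in Lie(T)$ and $x_t\in Lie(T')$ by a sequence as in Proposition~\ref{chain}. Let $H_i\in\mathcal P$ be the normalizer of the subalgebra generated by $x_{i-1},x_i$. Neighbours in $T,H_1,\dots,H_t,T'$ meet non-trivially, because their Lie algebras do.

(2). For real closed $k$, take $\ell=2$ in (1). For p-adically closed $k$, the extension $F\supset k$ is elementary (Remarks~\ref{rem}). In the other cases it suffices, by Lemma~\ref{adj}, to treat adjoint groups. By (1), the torsor has a zero-cycle of degree one. This implies that it has a rational point if the factors of the adjoint group are classical or of type $G_2$ \cite{Bl1}. The same implication holds for connected linear groups over number fields (\cite{San}, see also \cite{Bl2}). It passes to algebraic extensions of $\mathbb Q$, since the torsor and the zero-cycle descend to a number field.
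\end{prf}

\subsection{Proof of Proposition \ref{chain}}

Put $n=\dim\g$, and define $r$, $d=n-r$ and $a_1<\dots<a_t$ by the table.
\[\begin{array}{cc|ccc|l}
 &\ell&n&r&d&a_1,\dots,a_t\\ \hline
D_4&3&28&10&18&0,6,12,18\\
E_6&3&78&24&54&0,18,36,54\\
E_8&3&248&86&162&0,54,108,162\\
E_8&5&248&48&200&0,20,60,100,140,180,200
\end{array}\]
In each row $a_1=0$, $a_t=d$ and $a_{i+1}-a_i<r$.

\medskip\noindent
(1). {\it Reduction to Chern numbers.} Let $G$ be the adjoint group of $\g$ and put
\[\cO=\{s\in G\mid s^\ell=1,\ \dim\g^s=r\}.\]
Geometrically this is a finite union of conjugacy classes of dimension $d$, closed in $End(\g)$. Embed $\cO$ in $\mathbb P(End(\g)\oplus F)\times Gr(r,\g)$ by $s\mapsto([s:1],\g^s)$, and let $X$ be its closure. The fibres of the tautological bundle $\mathcal E\subset\g\times X$ are subalgebras. Let $Q$ be the quotient bundle and put
\[N_a=\deg\big(c_a(Q)c_{d-a}(Q)\cap[X]\big).\]
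We will show that {\it each $N_{a_i}$ is prime to $\ell$}. Let us first deduce the proposition.

Let $Z$ be the push-forward of the cycle $[\mathbb P(\mathcal E)\times_X\mathbb P(\mathcal E)]$ to $\mathbb P(\g)^2$. Any pair in its support generates a proper subalgebra. The Segre classes of $\mathcal E$ are the $c_a(Q)$, so the class of $Z$ is $\sum_aN_au^av^{d-a}$, where $u,v$ are the hyperplane classes.

For $F$-points $x,y$ of $\mathbb P(\g)$, let $Y\subset\mathbb P(\g)^{t+1}$ be the closed set of $(x_0,\dots,x_t)$ with $x_0=x$, $x_t=y$ and all $(x_{i-1},x_i)$ in the support of $Z$. By refined intersection (\cite{Fu}, \S8.1), the class
\[u_0^{n-1}u_t^{n-1}\prod_{i=1}^{t}\Big(\sum_aN_au_{i-1}^au_i^{d-a}\Big)\prod_{i=1}^{t-1}u_i^{\,r-1-(a_{i+1}-a_i)}\]
is represented by a zero-cycle on $Y$. Its degree is the coefficient of $\prod u_i^{n-1}$, which is $\prod N_{a_i}$. So $Y$ has a closed point of degree prime to $\ell$. As $\Gamma_F$ is pro-$\ell$, this is an $F$-point, as required.

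\medskip\noindent
(2). {\it Localization.} The integers $N_a$ depend only on the row of the table. We compute them over $\mathbb C$, after replacing $X$ by an $Aut(\g)$-equivariant resolution which is an isomorphism over $\cO$. Suppose that $A\subset Aut(\g)$ is an elementary abelian $\ell$-group which contains its centralizer in $G$. Then $\g^A=0$.

The group $A$ has no fixed point in $X\setminus\cO$. Indeed, such a point lies over some $[v:0]$, where $0\ne v=\lim t_js_j$ with $s_j\in\cO$ and scalars $t_j\to0$. The image of $v$ is $A$-stable. It consists of nilpotent elements, since $ad(vx)=\lim t_js_j\,ad(x)s_j^{-1}$. So there is a nilpotent $A$-eigenvector $x\neq0$. By Jacobson--Morozov, $[h,x]=x$ for some $h$. Averaging over $A$ we may take $h\in\g^A=0$, a contradiction.

So the fixed points of $A$ on $X$ are the $s\in\cO\cap A$. Both the tangent space and the fibre of $Q$ at $s$ are $\g/\g^s$. Put $A^*=Hom(A,\mathbb F_\ell)$, identified with the character group of $A$, and $S=Sym(A^*)$. Write
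\[q_s(u)=\prod_\chi(u+\chi)=\sum_ac_a(s)u^{d-a}\in S[u],\]
where $\chi$ runs over the weights of $\g/\g^s$. Let $f$ be a weighted homogeneous polynomial in the $c_a$. The localization formula in $A$-equivariant cohomology with coefficients in $\mathbb F_\ell$ (\cite{AP}, \S5.3) states that
\begin{equation}\label{loc}
\sum_{s\in\cO\cap A}\frac{f(s)}{c_d(s)}=\begin{cases}\int_Xf(Q)\bmod\ell&\text{if }\deg f=d,\\ 0&\text{if }\deg f<d.\end{cases}
\end{equation}
In particular $N_0=N_d\equiv|\cO\cap A|$.

We need one identity. Let $V$ be a finite dimensional $\mathbb F_\ell$-space of linear forms and let $s\ne0$ lie in its dual. The polynomial $\lambda_s(u)=\prod_{\chi\in V,\,\chi(s)=0}(u+\chi)$ is additive. Let $\mu_s$ be its value at any $\chi\in V$ with $\chi(s)=1$. Then
\begin{equation}\label{add}
\prod_{\chi\in V,\ \chi(s)\ne0}(u+\chi)=\lambda_s^{\ell-1}-\mu_s^{\ell-1},\qquad
\prod_{\chi\in V}(u+\chi)=\lambda_s^{\ell}-\mu_s^{\ell-1}\lambda_s .
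\end{equation}

\noindent
(3). {\it The case $\ell=5$.} The group $E_8(\mathbb C)$ contains a subgroup $A\cong\mathbb F_5^3$ which is its own centralizer and whose normalizer induces ${\rm SL}_3(\mathbb F_5)$ on it \cite{Gr}. Hence each of the $124$ non-trivial characters occurs twice in $\g$, and $\cO\cap A=A\setminus\{1\}$. Take $V=A^*$ and write $\lambda=u^{25}+bu^5+b'u$, omitting the index $s$. The degrees of $b,b'$ are $20,24$, and $q=(\lambda^4-\mu^4)^2$.

Let $R$ be the graded $S$-algebra of functions of $s$ generated by the $c_a$. By (\ref{add}), $q\lambda^2$ is independent of $s$. Dividing monic polynomials and taking monic square roots, one finds $b,b',\mu^4\in R$. Let $I\subset R$ be the ideal generated by $A^*$. By (\ref{loc}), the sum $\sum f(s)/c_d(s)$ vanishes for $f\in I$ of degree $d$. So we may compute modulo $I$.

There (\ref{add}) reads $\lambda^5-\mu^4\lambda\equiv u^{125}$. Hence $\mu^4\equiv b^5$, $\mu^4b'\equiv0$ and
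\[q\equiv u^{125}\lambda^3-\mu^4\lambda^4+\mu^8\equiv u^{125}\lambda^3-b^5(u^{25}+bu^5)^4+b^{10}.\]
Therefore $c_{20},c_{60},c_{100},c_{140},c_{180},c_{200}$ are congruent to
\[3b,\quad b^3,\quad -b^5,\quad -b^7,\quad -b^9,\quad b^{10}.\]
Each $c_{a_i}c_{d-a_i}$ is thus congruent to a non-zero multiple of $c_d$. Since $N_d\equiv124$, no $N_{a_i}$ is divisible by $5$.

\medskip\noindent
(4). {\it The group $A$ for $\ell=3$.} Let $T\subset G$ be a maximal torus, with root system $\Phi$ of rank $m$ and root lattice $\Lambda$. Roots have squared length $2$. There is $w\in Aut(\Phi)$ with $1+w+w^2=0$. For $E_6$ and $E_8$ take a Coxeter element of a subsystem $A_2^3$ or $A_2^4$. For $D_4$ take multiplication by a Hurwitz unit of order $3$.

Lift $w$ to $\theta\in Aut(\g)$ normalizing $T$. Each $w$-orbit of roots spans a subsystem $A_2$. On the corresponding $\mathfrak{sl}_3$, $\theta$ is conjugation by a monomial matrix belonging to a $3$-cycle. So $\theta^3=1$. The character group of $B=T^w$ is $\Lambda/(1-w)\Lambda\cong\mathbb F_3^{m/2}$. Put $A=B\times\langle\theta\rangle$.

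Non-zero elements of $(1-w)\Lambda$ have squared length at least $6$. So no root is trivial on $B$. If roots $\alpha,\beta$ agree on $B$, choose $i$ with $(\alpha,w^i\beta)\ge0$. Then $\alpha-w^i\beta\in(1-w)\Lambda$ has squared length at most $4$, so it is zero. Thus the $8$, $24$, $80$ orbits of roots give distinct non-trivial characters of $B$. For $D_4$ and $E_8$ all non-trivial characters are obtained. For $E_6$ one pair $\pm\chi$ is missing.

An element $g\in G$ centralizing $A$ preserves $\g^B=Lie(T)$, commutes with $w$ and preserves each $w$-orbit of roots. The spaces $\ker(g-w^i)\subset\mathbb R\otimes\Lambda$ are mutually orthogonal and cover $\Phi$. As $\Phi$ is irreducible, $g$ acts as some $w^i$, and so $g\in B\theta^i$. Hence (2) applies to $A$.

Let $\epsilon\in A^*$ have kernel $B$. By the above there is a subspace $\Pi\ni\epsilon$ of $A^*$ such that the weights of $\g$ are the elements of $A^*\setminus\Pi$, each once, and $\pm\epsilon$, each $m/2$ times. It is a line for $D_4,E_8$ and a plane for $E_6$. We can now read off $\dim\g^s$ for $s\ne1$. For $s\in\Pi^\perp$ it is $10,24,86$ in the three cases. For $\epsilon(s)\ne0$ it is $8,24,80$. For the remaining $s$ in type $E_6$ it is $30$.

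So $\cO\cap A$ consists of $\Pi^\perp\setminus\{1\}$ and, for $E_6$ only, of the $54$ elements with $\epsilon(s)\neq0$. Its cardinality is $8$, $62$, $80$. Thus $N_0=N_d$ is prime to $3$.

\medskip\noindent
(5). {\it The number $N_{d/3}=N_{2d/3}$.} Take $f=c_{d/3}c_{2d/3}$ in (\ref{loc}). Let $\nu$ be the valuation on the field of fractions of $S$ given by the powers of the ideal $\Pi S$. The sum (\ref{loc}) lies in $\mathbb F_3$, so it suffices to find its residue for $\nu$.

The $54$ extra terms for $E_6$ do not contribute. To see this, group them by the restriction of $s$ to $\Pi$. For a suitable basis $\epsilon,\chi_0,x_1,x_2$ of $A^*$ with $\chi_0\in\Pi$, the nine elements of one group have kernels
\[\langle\chi_0,\ x_1+t_1\epsilon,\ x_2+t_2\epsilon\rangle,\qquad(t_1,t_2)\in\mathbb F_3^2 .\]
Put $\psi(u)=u^3-\chi_0^2u$, $\delta=\psi(\epsilon)$ and $y_j=\psi(x_j)+t_j\delta$. Then
\[q_s(u)=(u^2-\epsilon^2)^3\prod_{0\ne(i,j)\in\mathbb F_3^2}\big((\psi(u)+iy_1+jy_2)^2-\delta^2\big).\]
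So the term of $s$ is $\epsilon^{-6}g(y_1,y_2)$. Here $g$ is a quotient of two polynomials over $\mathbb F_3[\epsilon,\chi_0]$ which do not depend on $t_1,t_2$, and the value of the denominator is a unit for $\nu$. Modulo $\delta^4$, $g(y_1,y_2)$ is a polynomial of degree at most $3$ in $t_1,t_2$. Such a polynomial sums to zero over $\mathbb F_3^2$. The sum of the nine terms therefore has valuation at least $4\nu(\delta)-6=6$.

There remain the $s\in\Pi^\perp\setminus\{1\}$. Put $V=A^*/\Pi$ and $|V|=9e$, so that $d=6e|\Pi|$. Modulo $\Pi$ we have
\[q_s=(\lambda_s^2-\mu_s^2)^{|\Pi|},\qquad\lambda_s=u^{3e}+b_su^e+\cdots .\]
The coefficients of $u^{4e},u^{2e},u^0$ in $\lambda_s^2-\mu_s^2$ are $2b_s,\ b_s^2,\ -\mu_s^2$. As $|\Pi|$ is a power of $3$,
\[N_{d/3}\equiv\Big(\sum_sb_s^3/\mu_s^2\Big)^{|\Pi|}.\]
By (\ref{add}), $\beta=b_s^3-\mu_s^2$ does not depend on $s$. So the inner sum equals $|V|-1+\beta\sum_s\mu_s^{-2}$.

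Now $\lambda_s/\mu_s$ is the unique polynomial of degree $<|V|$ which agrees with $s$ on $V$. Hence its coefficient $1/\mu_s$ of $u^{3e}$ is a linear function of $s$. The square of a linear function sums to zero over an $\mathbb F_3$-space of dimension at least $2$. Thus $N_{d/3}\equiv-1 \pmod 3$.\hfill$\square$

\subsection{Proof of the existence}

\begin{proposition}\label{exi}
Let $F\supset K$ be a $k$-closed field. Every family of differential modules over $K$ has a Picard--Vessiot field which embeds over $K$ in a field $F_1\supset F$ with two properties: $F$ is existentially closed in $F_1$, and $F_1$ is contained in an $F$-closed field.
\end{proposition}
\begin{proof}
The category generated by the family is a directed union of categories $\langle M_i\rangle_\otimes$. By Theorem~\ref{desc} it has a fibre functor $\omega$ over $k$ with $F\otimes\omega\cong F\otimes\rho$. Let $R_i$ be the differential domain and $G_i$ the group which Proposition~\ref{del} attaches to $\omega|\langle M_i\rangle_\otimes$. For $i\le j$, the map $G_j\to G_i$ is faithfully flat, so $R_i\subset R_j$. The field of fractions $L$ of $\bigcup R_i$ is a Picard--Vessiot field for the family.

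The isomorphism $F\otimes\omega\cong F\otimes\rho$ gives compatible isomorphisms $F\otimes_KR_i\cong F[G_i]$. By flatness each irreducible component of $Spec(F\otimes_KR_i)$ dominates $Spec(R_i)$, so $R_i\to F[G_i^o]$ is injective. Thus $L$ embeds in $F_1=\bigcup F(G_i^o)$. The groups $G_i^o$ are unirational (\cite{Bo}, 18.2), hence $F$ is existentially closed in $F_1$.

Let $U$ be the union of the cotangent spaces at $1$ of the groups $(G_i^o)_F$. A non-zero $f\in F[G_i^o]$ has an initial form at $1$, which is a non-zero homogeneous element of $Sym(U)$. It does not depend on $i$, since the transition maps are smooth. Choose a totally ordered basis of $U$, and order the monomials by degree and then lexicographically. Sending $f$ to the least monomial of its initial form defines a valuation of $F_1$, trivial on $F$, with residue field $F$.

Let $F_2$ be maximal among the algebraic valued extensions of $F_1$ with residue field $F$. It is henselian and has divisible value group. As the residue characteristic is zero, all its finite extensions are unramified. So $F_2$ is $F$-closed.
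\end{proof}

An $F$-closed field is $k$-closed. Proposition~\ref{exi} thus proves the sufficiency and the last assertion in Theorem~\ref{main}~(1).

\medskip\noindent
{\it Sufficiency in} (2). Apply Theorem~\ref{desc} to $\langle M\rangle_\otimes$, with $E=K$ and $\eta=\rho$. It gives a $\Gamma_K$-stable form $\tau$. Choose a finite Galois extension $K'$ such that $K'\otimes M$ contains a basis of $\tau(M)$. Then $\tau(N)\subset K'\kb\otimes_KN$ for all $N\in\langle M\rangle_\otimes$, since this property passes to sums, tensor products, duals and subquotients. So $Gal(K'\kb/K)$ acts on $\tau$. A section turns this into a continuous semi-linear action of $\Gamma_k$. The invariants form a fibre functor over $k$, and Proposition~\ref{del} applies.

\medskip\noindent
{\it Necessity in} (1) {\it and} (2). A finite Galois extension $K'\supset K$, with its unique differentiation, is a differential module. Let $L$ be a Picard--Vessiot field for a family containing $K'$. The constants of $L\otimes_KK'$ form a finite dimensional $k$-algebra $C$ with $L\otimes_kC=L\otimes_KK'$. As $k$ is algebraically closed in $L$, the ring $L\otimes_k\kb$ is a field. A homomorphism $C\to\kb$ yields a $K$-embedding of $K'$ in this field.

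The group $\Gamma_k$ acts on $L\otimes_k\kb$ through the second factor. It fixes $K$, so it preserves the normal extension $K'\kb$. This action is a continuous section of $Gal(K'\kb/K)\to\Gamma_k$. If the family contains every $K'$, then $\overline K\subset L\otimes_k\kb$, and we obtain a section of $\Gamma_K\to\Gamma_k$. Theorem~\ref{main} is proved.\hfill$\square$

\begin{prf}{Proof of Corollary \ref{cor}}
(1). By Remarks~\ref{rem}, (a) says that $K$ has a $k$-closure, and fields compatible with it are real (resp., p-adic). So (a) implies (b), which implies (c). Assume (c). A section of $Gal(K'\kb/K)\to\Gamma_k$ is determined by a homomorphism $\Gamma_k\to Gal(K'/K)$. Since $k$ is bounded, these sections form a finite set. It is non-empty by Theorem~\ref{main}~(2). The projective limit over all $K'$ is then non-empty, which gives (a).

(2). The field $K$ embeds over $k$ in an elementary extension $F$ of $k$, and $F$ is $k$-closed. Apply Proposition~\ref{exi}.
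\end{prf}

\section{Comments and Examples}

By a theorem of Deligne (see \cite{Co}, \S6.4), every essentially small Tannakian category over $k$ has a fibre functor over $\kb$. So Theorem~\ref{desc} shows that such a category is neutral as soon as it has a fibre functor over a field $E$ for which $\Gamma_E\to\Gamma_k$ has a continuous section. This applies, for instance, to integrable connections and to difference modules.

The existence statements of Theorem~\ref{main} are exact, but one question about unicity is left unanswered. We have not decided whether one can always take $k'=k$ in part (3). By Theorem~\ref{coh} and Lemma~\ref{adj}, a counterexample would produce a non-trivial torsor with a zero-cycle of degree one, under an adjoint group of exceptional or trialitarian type.

\begin{examples}\label{ex}{\rm $\ $\\
(1). {\it Existential closedness is not necessary.} If $\Gamma_k$ is projective, for instance for $k=\mathbb C((t))$ or $k=\mathbb Q^{ab}$, a section exists for every $K$. Take $k=\mathbb C((t))$ and let $K$ be the function field of $X^3+tY^3=t^2Z^3$, with any non-zero $k$-derivation. The curve has no $k$-point, yet all families over $K$ have Picard--Vessiot fields.\\

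\noindent(2). {\it The conditions in parts} (1) {\it and} (2) {\it of Theorem~\ref{main} differ.} In a non-principal ultrapower of $\mathbb Q$, let $z$ be the class of $(z_n)$, where $z_n$ is the product of the first $n$ primes. Let $K$ be a countable elementary subfield containing $z$. Choose a transcendence basis $t_0,t_1,\dots$ and put $t_0'=1$ and $t_j'=t_0^{j-1}t_j$ for $j\ge1$. The functions $x,\exp(x^j/j)$ are algebraically independent over $\mathbb C$, so the field of constants of $K$ is $\mathbb Q$. As $\mathbb Q$ is existentially closed in $K$, each module has a Picard--Vessiot field \cite{KP}.

Suppose that $K$ has a $\mathbb Q$-closure $F$. By Kummer theory, $az$ is a square in $F$ for some integer $a\ne0$. Let $D$ be the quaternion algebra over $\mathbb Q$ ramified exactly at two chosen primes not dividing $a$. For large $n$ both primes ramify in $\mathbb Q(\sqrt{az_n})$, so this field splits $D$. Hence $K(\sqrt{az})\subset F$ splits $D$, contradicting $Br(F)=Br(\mathbb Q)$. So the countable family of the finite Galois extensions of $K$ has no Picard--Vessiot field. In particular, ``bounded'' cannot be omitted in Corollary~\ref{cor}~(2).\\

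\noindent(3). {\it Unicity does not extend to infinite families.} Take $K=\mathbb Q_p(z)$ with $z'=1$, and the equations $y'=2^{-n}y$ for $n\ge0$. For a $2$-adic integer $\alpha=\sum a_n2^n$ with $a_n\in\{0,1\}$, put
\[L_\alpha=\bigcup_nK(y_n),\qquad y_n=p^{a_n}y_{n+1}^2,\qquad y_n'=2^{-n}y_n ,\]
with $y_n$ transcendental. This is a Picard--Vessiot field for the family. It is compatible with every p-adic closure $F$ of $K$, because $F$ is existentially closed in $\bigcup F(y_n)$.

An isomorphism $L_\alpha\to L_\beta$, with $\beta=\sum b_n2^n$, multiplies the generators $y_n$ by constants $c_n\in\mathbb Q_p^*$. These satisfy $v_p(c_n)=a_n-b_n+2v_p(c_{n+1})$, so $\alpha-\beta=v_p(c_0)\in\mathbb Z$. There are therefore $2^{\aleph_0}$ non-isomorphic p-adic Picard--Vessiot fields compatible with $F$.}\hfill$\square$
\end{examples}

\begin{thebibliography}{GGO}
\bibitem[AP]{AP} C.~Allday, V.~Puppe, {\it Cohomological methods in transformation groups}, Cambridge Univ. Press, 1993.
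\bibitem[Bl1]{Bl1} J.~Black, Zero cycles of degree one on principal homogeneous spaces, J. Algebra 334 (2011); arXiv:1009.4621, Thm.~7.1.
\bibitem[Bl2]{Bl2} J.~Black, Implications of the Hasse principle for zero cycles of degree one on principal homogeneous spaces, Proc. Amer. Math. Soc. 139 (2011), 4163--4171.
\bibitem[Bo]{Bo} A.~Borel, {\it Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[BS]{BS} A.~Borel, J.-P.~Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, Comment. Math. Helv. 39 (1964).
\bibitem[BT]{BT} A.~Borel, J.~Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, Invent. Math. 12 (1971).
\bibitem[Co]{Co} K.~Coulembier, Tannakian categories in positive characteristic, Duke Math. J. 169 (2020).
\bibitem[CHP]{CHP} T.~Crespo, Z.~Hajto, M.~van der Put, Real and p-adic Picard--Vessiot fields, Math. Ann. 365 (2016), 93--103; numbering as in arXiv:1307.2388.
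\bibitem[De]{De} P.~Deligne, Cat\'egories tannakiennes, in {\it The Grothendieck Festschrift II}, Birkh\"auser, 1990.
\bibitem[EH]{EH} H.~Esnault, P.H.~Hai, The fundamental groupoid scheme and applications, Ann. Inst. Fourier 58 (2008).
\bibitem[Fu]{Fu} W.~Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[GGO]{GGO} H.~Gillet, S.~Gorchinskiy, A.~Ovchinnikov, Parameterized Picard--Vessiot extensions and Atiyah extensions, Adv. Math. 238 (2013).
\bibitem[Gr]{Gr} R.L.~Griess, Elementary abelian $p$-subgroups of algebraic groups, Geom. Dedicata 39 (1991).
\bibitem[KP]{KP} M.~Kamensky, A.~Pillay, Interpretations and differential Galois extensions, Int. Math. Res. Not. 2016, no.~24, 7390--7413.
\bibitem[Ko]{Ko} J.~Koenigsmann, On the `section conjecture' in anabelian geometry, J. reine angew. Math. 588 (2005); arXiv:math/0305226.
\bibitem[Mo]{Mo} G.D.~Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956).
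\bibitem[PR]{PR} A.~Prestel, P.~Roquette, {\it Formally p-adic fields}, Lecture Notes in Math. 1050, Springer, 1984.
\bibitem[PS]{PS} M.~van der Put, M.F.~Singer, {\it Galois theory of linear differential equations}, Springer, 2003.
\bibitem[Ro]{Ro} M.~Rost, Norm varieties and algebraic cobordism, Proc. ICM Beijing 2002, vol.~II.
\bibitem[Sa]{Sa} N.~Saavedra Rivano, {\it Cat\'egories tannakiennes}, Lecture Notes in Math. 265, Springer, 1972.
\bibitem[San]{San} J.-J.~Sansuc, Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres, J. reine angew. Math. 327 (1981).
\bibitem[Sp]{Sp} T.A.~Springer, Nonabelian $H^2$ in Galois cohomology, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966.
\bibitem[Wi]{Wi} M.~Wibmer, A remark on torsors for affine group schemes, arXiv:2203.16115.
\end{thebibliography}
\end{document}
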